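\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\dfn}{\triangleq}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\CI}{C_{\mathrm{I}}}
\newcommand{\Csh}{C_{\mathrm{Sh}}}
\newcommand{\Csym}{C_{\mathrm{sym}}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{The Essential Interactive Capacity of Binary Memoryless Symmetric Channels is at Least\\ One Sixth of the Shannon Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The essential interactive capacity of a channel is the best rate at which a deterministic coding scheme can simulate every interactive protocol, including those with an adaptive order of speakers. It never exceeds half the Shannon capacity. Ben-Yishai, Kim, Ordentlich and Shayevitz showed that for binary memoryless symmetric (BMS) channels it is at least $0.0302$ times the Shannon capacity. We raise this constant to $1/6$, which is within a factor of three of the upper bound. We also obtain the constant $0.157$ for all binary-input channels, with no symmetry assumption, and $0.21$ for alternating protocols over BMS channels. Our scheme converts the input protocol to an alternating one with six-bit symbols, in which each party sends some of its replies ahead of time, and protects these symbols by a random tree code. The analysis is uniform over channels because, at the block lengths we use, the pairwise error probability is largest in the Gaussian limit.
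\end{abstract}

\section{Introduction}
In one-way communication, Alice has her entire message before she starts to transmit. She can therefore encode it as one long block and reach Bob reliably at any rate below the Shannon capacity. In \emph{interactive communication}, each bit of the conversation may depend on all the earlier ones, and so may the identity of the next speaker. A party often knows only a few of its future bits, and a single undetected error can make the rest of the conversation meaningless.

Schulman \cite{S92,S96} showed that such a conversation can nevertheless be simulated over a noisy channel at a constant fraction of the Shannon capacity. Ben-Yishai, Kim, Ordentlich and Shayevitz \cite{BKOS19,BKOS} were the first to give a numerical value for this fraction. They defined the \emph{essential interactive capacity}, which requires a deterministic fixed-length scheme that works for every protocol. They proved that its ratio to the Shannon capacity lies between $0.0302$ and $1/2$ for every binary memoryless symmetric (BMS) channel. In this paper we show that the ratio is always greater than $1/6$.

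Section~\ref{sec:form} recalls the model, Section~\ref{sec:main} states our results, and Section~\ref{sec:prev} compares them with earlier ones. Section~\ref{sec:prelim} introduces the tree code and bounds its error probabilities. The rate of our scheme is stated in Section~\ref{sec:bound}, and the scheme is described and analyzed in Sections~\ref{sec:scheme} and~\ref{sec:analysis}. Section~\ref{sec:asym} treats asymmetric channels, and Section~\ref{sec:det} removes the randomness from the scheme.

\section{Problem Formulation}\label{sec:form}
\subsection{Interactive Communication and the Essential Interactive Capacity}
We use the model of \cite{BKOS}, written in terms of a tree. The nodes of a \emph{length-$n$ protocol} are the binary strings $v$ of length $|v|\le n$. Each node with $|v|<n$ has an \emph{owner}, Alice or Bob, and a bit $\phi(v)$. Both parties know the owners of all nodes, whereas $\phi(v)$ is known only to the owner of $v$. The \emph{transcript} is the leaf reached from the empty string by repeatedly replacing $v$ with $v\phi(v)$. The protocol is \emph{bit-vs.-bit} if Alice owns the nodes of even length and Bob owns the others.

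A \emph{coding scheme} uses a memoryless channel $P_{Y|X}$ a fixed number $N$ of times. One party transmits in each use, according to a schedule that is set in advance and may depend on the owners but not on $\phi$. Only the other party sees the output. Each channel input is a deterministic function of what its sender knows about the protocol and of the outputs it has seen. The scheme errs if either party fails to reproduce the transcript at the end.

A rate $R$ is \emph{achievable} if there are schemes with $n/N\ge R$ whose error probability, maximized over length-$n$ protocols, vanishes as $n\to\infty$. The \emph{essential interactive capacity} $\CI(P_{Y|X})$ is the supremum of the achievable rates. The first bit of a protocol can decide which party sends all the others, and hence \cite{BKOS}
\begin{equation}\label{eq:upper}
\CI(P_{Y|X})\le \tfrac12\,\Csh(P_{Y|X}),
\end{equation}
where $\Csh$ is the Shannon capacity in bits.

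\subsection{Channel Models}
All channels have input alphabet $\{0,1\}$ and an arbitrary output alphabet. Likelihoods are densities with respect to the sum of the two output distributions. For a uniform input $X$, let
\[
T\dfn\min_{x}\Pr(X=x\mid Y),\qquad \Csym\dfn I(X;Y)=1-\Ex h(T),
\]
where $h$ is the binary entropy function in bits. A BMS channel is one that is equivalent to a binary symmetric channel (BSC) whose crossover probability is random, independent of the input, and revealed to the receiver. Examples are the BSC, the binary erasure channel (BEC) and the binary-input Gaussian channel. For a BMS channel, $\Csym=\Csh$.

\section{Main Contribution}\label{sec:main}
\begin{theorem}\label{thm:main}
Every BMS channel with positive Shannon capacity satisfies
\[
\frac{\CI(P_{Y|X})}{\Csh(P_{Y|X})}\ge 0.167>\frac16 .
\]
\end{theorem}

The same coding scheme gives two further bounds.

\begin{corollary}\label{cor:alt}
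Over every BMS channel, the rate $0.21\,\Csh(P_{Y|X})$ is achievable for bit-vs.-bit protocols.
\end{corollary}

\begin{corollary}\label{cor:asym}
Every binary-input memoryless channel satisfies $\CI(P_{Y|X})\ge 0.157\,\Csh(P_{Y|X})$.
\end{corollary}

The first step of the proof turns the input protocol into an alternating protocol with six-bit symbols. A party that has fewer than six bits to send uses the spare room for a short \emph{table} of its replies to possible next moves of its counterpart. We show that a symbol then advances the transcript by at least three bits on average, whatever the order of speakers. This is the same factor of two that is lost by making the protocol bit-vs.-bit. The gain is that a six-bit symbol is much cheaper to protect than six separate bits.

Next, each party sends its symbols through a random tree code, spending about $16/\Csym$ channel uses on each. The listener acts at once on its maximum-likelihood estimate, and retracts its reply if later outputs show that the reply was wrong. We bound the pairwise error probabilities of this code by Gaussian tails, simultaneously for all channels. For the dominant error event, this is about nine times smaller than the worst-case Bhattacharyya bound. Each harmful decoding error costs at most four symbols, and errors confined to unused table entries cost nothing.

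The resulting scheme uses public randomness. We remove it in a last step, with no loss of rate.

\section{Connections to the Existing Work}\label{sec:prev}
The first explicit bound valid at all noise levels was the constant $1/40$ for the BSC with public randomness \cite{BKOS19}. It was improved to $0.0302$, for all BMS channels and deterministic schemes, in \cite{BKOS}. The scheme there reduces the crossover probability to about $2\cdot10^{-4}$ by repetition, and then applies layered error detection. Aggarwal and Mukherjee \cite{AM} obtained a better constant for the BEC. These are the best earlier constants that we know of, and they compare with ours as follows.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Rate divided by $\Csh$ & any order of speakers & bit-vs.-bit\\ \hline
BMS channels \cite{BKOS} & $0.0302$ & $0.0604$\\
BEC only \cite{AM} & $0.052$ & $0.104$\\
BMS channels, this paper & $0.167$ & $0.21$\\ \hline
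\end{tabular}
\end{center}

A different line of work concerns almost noiseless channels. Kol and Raz \cite{KR} and Haeupler \cite{H} studied how fast the rate for alternating protocols approaches one as the noise vanishes. Efremenko, Kol, Paramonov and Saxena \cite{EKPS} showed that for general orders of speakers the rate stays bounded away from one. Our concern is a bound for all channels, including very noisy ones.

Several of our ingredients are known. Simulation by tree codes, with a special symbol that undoes a move, is due to Schulman \cite{S96}, and randomly drawn tree codes were used for this purpose in \cite{GMS}. The union bound over diverging paths is classical in the theory of convolutional codes \cite{Gal}. Sending replies to all possible messages is the usual way to trade communication for rounds; see \cite{KN} for background. We use the standard symmetry of log-likelihood ratios \cite{RU}, and our extremal bound is in the spirit of the extremal results for error exponents in \cite{GLM}. The derandomization combines Newman's sampling argument \cite{New} with the extraction of random bits from the channel, as done in \cite{BKOS}. The new ingredients are the table construction and its analysis (Lemma~\ref{lem:progress}), the Gaussian bound (Lemmas~\ref{lem:gauss} and~\ref{lem:pair}), and the accounting of errors that combines them.

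\section{Preliminaries}\label{sec:prelim}
Fix a binary-input channel with $\Csym>0$, and let
\[
\rho\dfn\lfloor 16/\Csym\rfloor,\qquad \Gamma\dfn\{0,1\}^6,\qquad \Sigma\dfn\Gamma\cup\{\back\}.
\]
Time is divided into \emph{slots} of $\rho$ channel uses. Alice speaks in the odd slots and Bob in the even ones. In each slot the speaker sends one of the $65$ symbols of $\Sigma$. The \emph{history} of a party is the sequence of symbols it has sent.

\begin{definition}[Random tree code]\label{def:code}
Every nonempty string over $\Sigma$ has a public label in $\{0,1\}^\rho$. For each string $w$ and each $i\le\rho$, the $i$th label bits of the $65$ children of $w$ form a uniformly random vector of weight $32$ or $33$. For each length, the strings of that length also have a public, uniformly random priority order. All these choices are independent, and are made separately for the two directions.

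In each slot the speaker appends a symbol to its history and transmits the label of the new history. The listener then estimates the speaker's entire history by maximum likelihood, breaking ties by priority.
\end{definition}

Each label bit is uniform. Corresponding bits of two siblings differ with probability $\frac{2\cdot32\cdot33}{65\cdot64}=\frac12+\frac1{130}$, and strings with different parents have independent labels.

Let $\cF_t$ be the $\sigma$-field generated by the labels, priorities and channel outputs of slots $1,\dots,t$, together with any public coins that are independent of the code. In our scheme, the symbol sent in slot $t$ is $\cF_{t-1}$-measurable.

For $0\le\varepsilon\le\frac12$ define
\[
\beta(\varepsilon)\dfn2\sqrt{\varepsilon(1-\varepsilon)},\qquad
\ell(\varepsilon)\dfn\ln\frac{1-\varepsilon}{\varepsilon},\qquad
c(\varepsilon)\dfn(1-h(\varepsilon))\ln2 ,
\]
and let $f_\varepsilon(\omega)\dfn1-\beta(\varepsilon)\cos(\omega\ell(\varepsilon))$, with $f_0\equiv1$. Let $\Omega$ be a Cauchy random variable of scale $\frac12$, so that $\Ex\cos(\Omega z)=e^{-|z|/2}$. The Gaussian tail function $Q$ satisfies the standard continued-fraction bounds
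\begin{equation}\label{eq:mills}
\frac{2E}{2E+1}\cdot\frac{e^{-E}}{\sqrt{4\pi E}}\le Q(\sqrt{2E})\le\frac{2E+2}{2E+3}\cdot\frac{e^{-E}}{\sqrt{4\pi E}},\qquad E>0.
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:gauss}
Let $0\le\varepsilon<\frac12$. Then $c(\varepsilon)\le1-\beta(\varepsilon)$, and for every $E\ge5.6$,
\begin{equation}\label{eq:gauss}
\frac12\,\Ex\exp\left(-E\,\frac{f_\varepsilon(\Omega)}{c(\varepsilon)}\right)\le Q(\sqrt{2E}).
\end{equation}
\end{lemma}

\begin{lemma}[Pairwise errors]\label{lem:pair}
Fix a slot $t$ and $d\ge1$. Fix an $\cF_{t-1}$-measurable string in $\Sigma^d$ whose first symbol differs from the one sent in slot $t$. Form a false history by substituting this string for the speaker's symbols in slots $t,t+2,\dots,t+2d-2$. Given $\cF_{t-1}$, the probability that the listener prefers the false history to the true one after slot $t+2d-2$ is at most
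\[
p_d\dfn Q(\sqrt{2E_d}),\qquad\text{where } E_d\dfn16\left(\frac d2+\frac1{130}\right)\ln 2 .
\]
\end{lemma}

\begin{proof}
In each of the $d$ slots, both histories are determined by the past, while their labels and the channel noise are fresh. The two histories are siblings in the first slot and have different parents afterwards. Given $\cF_{t-1}$, the log-likelihood ratio $\Lambda$ of the true history against the false one is therefore a sum of $d\rho$ independent terms. A term is zero when the two label bits agree. They disagree with probability $q$, where $q=\frac{33}{65}$ in the first slot and $q=\frac12$ in the others. In that case the term equals $\ell(T)$ with probability $1-T$ and $-\ell(T)$ with probability $T$, for an independent copy of $T$. Ties are broken by a fresh order, so the probability in question is
\[
P=\Pr(\Lambda<0)+\tfrac12\Pr(\Lambda=0).
\]

Multiply the law of a term by $e^{-z/2}$, which removes any mass at $z=+\infty$. Since $(1-T)e^{-\ell(T)/2}=Te^{\ell(T)/2}=\beta(T)/2$, the result is an even measure. Its Fourier transform is $1-qf(\omega)$, where $f(\omega)\dfn\Ex f_T(\omega)$. The convolution $\nu$ of these measures is the law of $\Lambda$ multiplied by $e^{-z/2}$, and it is even. Hence
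\begin{equation}\label{eq:fourier}
P=\frac12\int e^{-|z|/2}\,\nu(dz)
=\frac12\,\Ex\left[\left(1-\tfrac{33}{65}f(\Omega)\right)^{\rho}\left(1-\tfrac12f(\Omega)\right)^{(d-1)\rho}\right].
\end{equation}

Let $x=qf(\omega)$. By Lemma~\ref{lem:gauss}, $f(\omega)\ge\Ex c(T)=\Csym\ln2$. Also $\rho\Csym\ge15$, so $2/\rho\le x\le 66/65$. In this range
\[
|1-x|^\rho\le e^{-(\rho+1)x}.
\]
For $x\le1$ this follows from $1-x\le e^{-x-x^2/2}$, and for $x>1$ it follows from $|1-x|\le1/65$. Since $\rho+1\ge16/\Csym$, \eqref{eq:fourier} gives
\[
P\le\frac12\,\Ex\exp\left(-E_d\,\frac{f(\Omega)}{\Ex c(T)}\right).
\]
Both $f_{1/2}$ and $c(1/2)$ vanish. Thus $f(\omega)/\Ex c(T)$ is the average of $f_\varepsilon(\omega)/c(\varepsilon)$ under the probability measure on $[0,\frac12)$ proportional to $c(\varepsilon)P_T(d\varepsilon)$. Jensen's inequality and Lemma~\ref{lem:gauss} complete the proof, because $E_d\ge E_1>5.6$.
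\end{proof}

Exactly $64\cdot65^{d-1}$ false histories first differ from the true one in the $d$th symbol from the end. We have $E_1=5.6304\ldots$, $E_2=11.1756\ldots$ and $e^{-E_{d+1}}=e^{-E_d}/256$. Therefore \eqref{eq:mills} yields
\begin{align}
p_1&\le p\dfn0.0004,\label{eq:p}\\
p_1+\sum_{d\ge2}64\cdot65^{d-1}p_d&\le p+\frac{64\,e^{-E_1}}{\sqrt{4\pi E_2}}\cdot\frac{65}{191}\le\eta\dfn0.007 .\label{eq:eta}
\end{align}
The terms of this series decay geometrically.

\section{The Lower Bound}\label{sec:bound}
\begin{theorem}\label{thm:rate}
Let $g=3$ for the class of all protocols, and $g=3.8$ for the class of bit-vs.-bit protocols. Over any binary-input memoryless channel with $\Csym>0$, every rate below
\[
R(g)\dfn\frac{g\,\Csym}{16}\cdot\frac{1-4\eta(1+126p)}{1+(176+16g)p}
\]
is achievable for the respective class.
\end{theorem}

Substituting $p=0.0004$ and $\eta=0.007$ gives
\begin{equation}\label{eq:numbers}
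R(3)>0.167\,\Csym,\qquad R(3.8)>0.21\,\Csym .
\end{equation}
Theorem~\ref{thm:main} and Corollary~\ref{cor:alt} follow, since $\Csym=\Csh$ for BMS channels.

In Sections~\ref{sec:scheme} and~\ref{sec:analysis} we attain every rate below $R(g)$ using public randomness, with worst-case error probability $O(1/n)$. Section~\ref{sec:det} then completes the proof of Theorem~\ref{thm:rate}.

\section{Description of the Coding Scheme}\label{sec:scheme}
\subsection{Building blocks}
We first describe a noiseless alternating protocol $\Pi$ over $\Gamma$. It reveals the transcript in consecutive \emph{blocks}. The \emph{proposer} of block $i$ is Alice when $i$ is odd and Bob when $i$ is even, and the other party is the \emph{responder}. Block $i$ starts at a node $v_i$, and $v_1$ is the empty string.

\begin{itemize}
\item The \emph{table} $\Tab_i(v,b)$ of a node $v$ with \emph{budget} $b$ is a string of $b$ bits, which the proposer computes recursively. If $b=0$ or $v$ is a leaf, it consists of $b$ zeros. Otherwise, if the proposer owns $v$, it is $\phi(v)$ followed by $\Tab_i(v\phi(v),b-1)$. If the responder owns $v$, it is $\Tab_i(v0,b')$ followed by $\Tab_i(v1,b-b')$. Here $b'$ is $\lfloor b/2\rfloor$ or $\lceil b/2\rceil$, according to a public fair coin drawn independently for each pair $(i,v)$.

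\item The \emph{walk} of block $i$ starts at $v_i$ with a table in hand. At a node of the proposer, it removes the first bit of the table and moves to the corresponding child. At a node of the responder, it follows the responder's bit and keeps only the part of the table allotted to that child. It stops at a leaf, at a node of the proposer when the table is empty, or immediately after following the sixth bit of the responder. The node where it stops is $v_{i+1}$. Let $J_i$ and $r_i$ be the numbers of proposer's and responder's bits that it follows, and set $r_0=0$.

\item The \emph{symbol} $\gamma_i\in\Gamma$ is sent by the proposer of block $i$, who was the responder of block $i-1$. It consists of this party's $r_{i-1}$ bits from block $i-1$, followed by $\Tab_i(v_i,b_i)$, where
\[
b_i\dfn\min\{4,\,6-r_{i-1}\}.
\]
It is padded with zeros to length six.
\end{itemize}

For example, suppose that $b_i=4$, and that on every branch from $v_i$ the responder speaks twice and then the proposer speaks at least twice. The table lists the proposer's first bit on each of the four branches. The block has three bits, two of them the responder's, and so $b_{i+1}=4$ again.

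Given $\gamma_i$, the responder can carry out the walk of block $i$. Given $\gamma_{i+1}$, the proposer can repeat this walk, reading the responder's bits from the beginning of $\gamma_{i+1}$. It thus learns $r_i$, $v_{i+1}$ and the next table. By induction, every $v_i$ is a prefix of the transcript, and is determined by $\gamma_1,\dots,\gamma_i$ and public information.

This parsing applies to every string $w\in\Gamma^*$, whether or not it is correct. The next symbol $\Pi(w)$ is therefore always defined. Alice can compute it when $|w|$ is even, and Bob can when $|w|$ is odd. We keep the notation $\gamma_1,\gamma_2,\dots$ for the symbols of the noiseless execution, which continues with empty blocks after reaching a leaf.

\subsection{The coding scheme}
The symbols sent in the slots define a \emph{stack} of elements of $\Gamma$, which is initially empty. They also mark each slot as \emph{active} or \emph{idle}. The first slot is active, and the rules are as follows.
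\begin{itemize}
\item A symbol of $\Gamma$ sent in an active slot is pushed on the stack. The next slot is active.
\item The symbol $\back$ sent in an active slot pops two entries, or none if there are fewer than two. The next slot is idle.
\item A symbol sent in an idle slot does not affect the stack. The next slot is active.
\end{itemize}
Before an active slot $t$, the height of the stack has the parity of $t-1$. Hence Alice pushes the entries in odd positions and Bob pushes those in even positions. An entry is \emph{invalid} if it differs from $\Pi(w)$, where $w$ is the part of the stack below it.

In each slot, the speaker applies these rules to its own history and its current estimate of its counterpart's history. This gives an estimated stack $\hat w$. If the slot appears to be idle, or if one of the speaker's own entries in $\hat w$ is invalid, the speaker sends $\back$. Otherwise it sends $\Pi(\hat w)$. All symbols are transmitted with the code of Definition~\ref{def:code}.

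The scheme runs for $M+2\lceil\sqrt M\rceil$ slots, where $M$ is an even integer chosen below. Each party then uses its final estimate to reconstruct the stack after slot $M$. It parses this stack as an execution of $\Pi$ and outputs the node reached.

\section{Analysis of the Coding Scheme: A Proof of Theorem~\ref{thm:rate}}\label{sec:analysis}
Fix the input protocol and a small $\xi>0$. Implied constants may depend on $\xi$, but not on the protocol. We begin with two properties of $\Pi$.

\begin{lemma}\label{lem:progress}
Let $m=\lceil(1+\xi)n/g\rceil$. Except with probability exponentially small in $n$, the node $v_m$ is the entire transcript.
\end{lemma}

\begin{proof}
The numbers $J_i$ and $r_i$ depend only on the coins and on the sequence of owners along the transcript. Extend this sequence indefinitely, keeping it alternating in the bit-vs.-bit case. The actual $|v_i|$ is the minimum of $n$ and its value in the extended process, so we may ignore the leaves. We write $\mathsf P$ and $\mathsf R$ for nodes of the proposer and the responder. Along a walk, the budget drops by one at $\mathsf P$ and is halved, with fair rounding, at $\mathsf R$.

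\emph{General protocols.} Define
\[
(\chi(0),\chi(1),\dots,\chi(6))\dfn(0,\,1,\,2,\,\tfrac52,\,3,\,3,\,3).
\]
Consider a walk along any fixed sequence of owners, with initial budget $b\le4$. Let $J$ and $r$ be its two counts, and let $G\dfn J+\chi(r)$. We claim that
\begin{equation}\label{eq:block}
\Ex G\ge\chi(b).
\end{equation}
If $r\ge4$, then $G\ge3$. If $r\le3$, then the walk has stopped with budget zero. We consider three cases.
\begin{itemize}
\item Let $b\le2$. The budget takes at least $b$ steps to reach zero, so $G=J+r\ge b$ when $r\le2$. Otherwise $G\ge\frac52$.
\item Let $b=4$. The budget takes at least three steps to reach zero, so $G\ge3$ unless $(J,r)=(0,3)$. This outcome is possible only if the sequence of owners begins with $\mathsf{RRRP}$. For such a sequence, the budget at the fourth node is $0$ or $1$ with equal probabilities. These give $G=\frac52$ and $G\ge\frac72$ respectively, so $\Ex G\ge3$.
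\item Let $b=3$. If the first owner is $\mathsf P$, then $G\ge1+2$ by the case $b=2$. If it is $\mathsf R$, then the walk is an equal mixture of the walks with $b=2$ and $b=4$, so $\Ex G\ge\frac52$.
\end{itemize}
This proves \eqref{eq:block}.

By inspection, $r+\chi(6-r)=3+\chi(r)$ for $0\le r\le6$, and $\chi(b_{i+1})=\chi(6-r_i)$. Given the coins of earlier blocks, the sequence of owners from $v_i$ onwards is fixed and the coins of block $i$ are fresh. Thus \eqref{eq:block} gives
\[
\Ex\left[J_i+r_i+\chi(b_{i+1})\mid\text{earlier blocks}\right]\ge3+\chi(b_i).
\]
It follows that $|v_i|+\chi(b_i)-3i$ is a submartingale. Its increments are bounded, since a block has at most ten bits. Azuma's inequality gives the lemma for $g=3$.

\emph{Bit-vs.-bit protocols.} The first walk stops at a node of the proposer with $r_1\in\{2,3\}$. Inductively, every later walk follows the sequence $\mathsf{RPRP}\cdots$ with budget $3$ or $4$. It either has length $3$ and leaves $b_{i+1}=4$, or has length $5$ and leaves $b_{i+1}=3$. The second outcome has probability $\frac12$ if $b_i=4$ and $\frac14$ if $b_i=3$. Hence $|v_i|+0.4\,b_i-3.8\,i$ is a martingale for $i\ge2$, and Azuma's inequality applies again.
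\end{proof}

\begin{lemma}\label{lem:relevant}
For each $i$ there is a set of $j_i$ \emph{relevant} coordinates such that $\Pi(\gamma_1,\dots,\gamma_{i-1},\gamma)=\gamma_{i+1}$ whenever $\gamma\in\Gamma$ agrees with $\gamma_i$ on these coordinates. Moreover, $\sum_ij_i\le n$.
\end{lemma}

\begin{proof}
Take the first $r_{i-1}$ coordinates of $\gamma_i$ and the $J_i$ coordinates read by the walk of block $i$. The computation of $\gamma_{i+1}$ reads no other coordinate of $\gamma_i$. Each bit of the transcript is counted at most once in $\sum_i(r_{i-1}+J_i)$.
\end{proof}

We now turn to the noisy execution, and use the following notation.
\begin{itemize}
\item $a$ is the length of the longest common prefix of the stack and $\gamma_1,\gamma_2,\dots$, and $e$ is the number of entries above this prefix. We write $a_M$ for the value of $a$ after slot $M$.
\item A slot is an \emph{advance to $i$} if it raises $a$ from $i-1$ to $i$.
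\item The listener makes a \emph{severe error} after a slot if its estimate is wrong in some symbol other than the last, or if it wrongly estimates the last symbol as $\back$.
\item The listener makes a \emph{misreading} after an advance to $i$ if it makes no severe error, but its estimate of the last symbol differs from $\gamma_i$ in a relevant coordinate.
\item $D$ and $U$ are the numbers of severe errors and misreadings in the first $M$ slots.
\end{itemize}

\begin{lemma}\label{lem:stack}
In every execution, $M\le a_M+4(D+U)$, and the first $M$ slots contain at most $a_M+2D$ advances.
\end{lemma}

\begin{proof}
Consider the potential
\[
\Phi\dfn a-e-2\cdot\mathbf 1\{e\text{ is odd}\}-\mathbf 1\{\text{the next slot is idle}\},
\]
which starts at zero. An idle slot raises $\Phi$ by one, and $\back$ in an active slot with fewer than two entries lowers it by one. Every other active slot changes $\Phi$ as follows.
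\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
 & $e=0$ & $e$ odd & $e\ge2$ even\\ \hline
push & $+1$ if correct, $-3$ otherwise & $+1$ & $-3$\\
$\back$ & $-3$ & $+1$ & $+1$\\ \hline
\end{tabular}
\end{center}
In particular, no slot lowers $\Phi$ by more than three. The first slot raises it by one.

Suppose that there is no severe error after slot $t$. We claim that slot $t+1$ does not decrease $a$, and that it raises $\Phi$ by one unless there is a misreading after slot $t$. This is clear if slot $t+1$ is idle, so assume that it is active. Then slot $t$ was either idle or a push. In the first case, the new speaker has the correct stack. In the second case, its estimated stack can be wrong only in the top entry, which belongs to its counterpart. In both cases it knows that slot $t+1$ is active, and it sends $\back$ exactly when one of its own entries in the true stack is invalid.
\begin{itemize}
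\item If $e\ge2$ is even, then entry $a+1$ is the speaker's own and is invalid. The speaker sends $\back$.
\item If $e$ is odd, the speaker either pushes or sends $\back$. It can do the latter only when $e\ge3$, because the first $a$ entries are valid and the top entry is not its own.
\item If $e=0$, the speaker pushes. If slot $t$ was idle, the push is correct. Otherwise slot $t$ was an advance, and by Lemma~\ref{lem:relevant} the push is correct unless there was a misreading.
\end{itemize}
The claim now follows from the table. Consequently $a_M\ge\Phi\ge M-4(D+U)$ after slot $M$. Furthermore, $a$ can decrease only in the slot following a severe error, and then by at most two. This bounds the number of advances.
\end{proof}

\begin{lemma}\label{lem:count}
With probability $1-O(1/M)$,
\[
D\le(\eta+\xi)M\qquad\text{and}\qquad U\le p\,(44a_M+4n+126D)+\xi M .
\]
\end{lemma}

\begin{proof}
For $d\ge2$, let $Z_{t,d}$ be the indicator that, after slot $t+2d-2$, the listener prefers to the true history some history that first differs from it in slot $t$. Define $Z_{t,1}$ in the same way, allowing only a false history that ends with $\back$. Then $D\le\sum_d\sum_tZ_{t,d}$, where the sums are over $t+2d-2\le M$. By Lemma~\ref{lem:pair},
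\[
\Ex[Z_{t,d}\mid\cF_{t-1}]\le\eta_d,\qquad\text{where }\eta_1\dfn p_1\text{ and }\eta_d\dfn64\cdot65^{d-1}p_d\text{ for }d\ge2 .
\]
By \eqref{eq:eta}, these conditional expectations add up to at most $\eta M$.

Let $\tilde Z_{t,d}\dfn Z_{t,d}-\Ex[Z_{t,d}\mid\cF_{t-1}]$. This variable has second moment at most $\eta_d$ and is $\cF_{t+2d-2}$-measurable. It is therefore orthogonal to $\tilde Z_{t',d}$ whenever $t'\ge t+2d-1$. Hence
\[
\Bigl\|\sum_d\sum_t\tilde Z_{t,d}\Bigr\|_2\le\sum_d\sqrt{4dM\eta_d}=O(\sqrt M),
\]
and Chebyshev's inequality gives the bound on $D$.

Whether slot $t$ is an advance to $i$ is determined by $\cF_{t-1}$, and so are the relevant coordinates. A misreading after such a slot requires one of $64-2^{6-j_i}$ specified siblings to be preferred to the true history. By Lemma~\ref{lem:pair} and \eqref{eq:p}, its conditional probability is at most $p\,(64-2^{6-j_i})$. For integers $0\le j\le6$,
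\[
64-2^{6-j}\le\min\{44+4j,\ 63\}.
\]
Apply the first bound to one advance to each $i\le a_M$. Apply the second to the other advances, of which there are at most $2D$ by Lemma~\ref{lem:stack}. Since $\sum_ij_i\le n$, in every execution the conditional probabilities of a misreading add up to at most $p\,(44a_M+4n+126D)$. The difference between $U$ and the sum of these conditional probabilities is a sum of $M$ martingale differences bounded by one. Chebyshev's inequality gives the bound on $U$.
\end{proof}

We can now choose $M$ to be the least even integer such that
\begin{equation}\label{eq:M}
M\left[1-4(\eta+\xi)(1+126p)-4\xi\right]\ge(1+176p)\,m+16pn .
\end{equation}
By Lemmas~\ref{lem:stack} and~\ref{lem:count}, with probability $1-O(1/n)$,
\[
M\le(1+176p)\,a_M+16pn+4(\eta+\xi)(1+126p)M+4\xi M .
\]
Together with \eqref{eq:M}, this implies $a_M\ge m$. By Lemma~\ref{lem:progress}, parsing the stack after slot $M$ therefore yields the transcript with probability $1-O(1/n)$.

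A party reconstructs this stack correctly unless its final estimate is wrong in a symbol sent in the first $M$ slots. By Lemma~\ref{lem:pair}, this has probability at most $\sum_{d>\sqrt M}\eta_d=O(1/n)$. The total error probability is thus $O(1/n)$.

The scheme uses the channel $\rho(M+2\lceil\sqrt M\rceil)$ times, on a fixed schedule, and $\rho\le16/\Csym$. By \eqref{eq:M}, its rate exceeds any given number below $R(g)$ once $\xi$ is small and $n$ is large.

\section{Generalization to All Binary-Input Channels}\label{sec:asym}
Theorem~\ref{thm:rate} does not assume symmetry. To compare it with the Shannon capacity, we use a theorem of Majani and Rumsey \cite{MR} (see also \cite{SF}): every binary-input channel with a finite output alphabet satisfies $\Csym\ge\frac{e\ln2}{2}\Csh$.

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
Mutual information is the supremum of its values over finite quantizations of the output, so the inequality above holds for every output alphabet. We have $\frac{e\ln2}{2}>0.942$ and $0.167\cdot0.942>0.157$. The corollary now follows from \eqref{eq:numbers}.
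\end{proof}

\section{A Deterministic Coding Scheme}\label{sec:det}
It remains to remove the public randomness. Suppose first that every set of outputs has probability $0$ or $1$ under each input. Since $\Csym>0$, some set then distinguishes the two inputs perfectly. The channel is noiseless, and alternating single bits achieves the rate $\frac12>R(g)$. We may therefore assume that there are an input $x_0$ and a set of outputs $\mathcal G$ with $0<\Pr(Y\in\mathcal G\mid X=x_0)<1$.

\subsection{Reducing the number of random bits}
Fix $R<R(g)$. Our scheme for length-$k$ protocols has rate at least $R$ for large $k$, and error probability at most $A/k$ for some constant $A$. Following Newman \cite{New}, draw $4^k$ independent copies of its public randomness. For a fixed protocol, Hoeffding's inequality shows that the error probability, averaged over these copies, exceeds $(A+1)/k$ with probability at most $\exp(-2\cdot4^k/k^2)$. There are at most $4^{2^k}$ protocols of length $k$. For large $k$, some list of $4^k$ copies is therefore good for all protocols in the class. We fix such a list. The scheme now needs only a uniform \emph{seed} of $2k$ bits, which selects a member of the list.

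Given a protocol of length $n$, set $k=2\lceil n^{2/3}\rceil$ and pad the protocol with at most $k$ dummy bits so that $k$ divides its length. The parties simulate it in consecutive pieces of length $k$, using the same seed for all pieces. Until the first failure, each piece is the subtree rooted at a fixed prefix of the transcript, and so does not depend on the seed. By the union bound, the error probability is at most $\lceil n/k\rceil(A+1)/k=O(n^{-1/3})$.

\subsection{Extracting randomness from the channel}
Before the simulation, Bob transmits $x_0$ a fixed number of times, linear in $k$. Alice records which outputs fall in $\mathcal G$ and applies von Neumann's extractor \cite{vN} to these indicators. For a large enough constant of proportionality, she obtains $2k$ bits with probability tending to one, and given this event they are exactly uniform. She sends them to Bob with a block code of fixed positive rate and vanishing error probability.

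Every channel input is now a deterministic function of its sender's knowledge of the protocol and of its observations. The padding and the seed cost $O(k)=o(n)$ channel uses, so the asymptotic rate is unchanged. This completes the proof of Theorem~\ref{thm:rate}.

\section{Concluding Remarks}
We have shown that $\frac16\Csh\le\CI\le\frac12\Csh$ for every BMS channel, reducing the gap between the bounds from a factor of more than sixteen to a factor of three. Unlike the scheme of \cite{BKOS}, ours is not explicit, and we make no claim about its computational efficiency.

We have not determined the best constant. In particular, we neither prove nor disprove that \eqref{eq:upper} holds with equality for all BMS channels. A different choice of our parameters cannot settle this. The union bound in \eqref{eq:eta} requires the rate of the tree code to be at most the cutoff rate, which is asymptotic to $\frac12\Csh$ for a very noisy BSC, and a one-way protocol makes use of only half the slots. A constant above $\frac14$ would therefore need a different analysis or a different scheme.

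\appendix[Proof of Lemma~\ref{lem:gauss}]
We drop the argument $\varepsilon$, and set $\theta\dfn1-2\varepsilon$, $s\dfn1-\beta\in(0,1]$ and $u\dfn s/c$. Note that $\theta^2=s(2-s)$.

\emph{Bounds on $u$.} For $\varepsilon>0$ write $\theta=\tanh w$, so that $\beta=\operatorname{sech}w$. Then $dc/d\theta=w$ and $ds/d\theta=\sinh w$, whence $dc/ds=w/\sinh w$. This is decreasing in $s$. Thus $c$ is a concave function of $s$ that vanishes at $s=0$, and $u$ is increasing in $s$.

The AM--GM inequality gives $2\cosh w+\operatorname{sech}^2w\ge3$. Integrating, we get $3w\le2\sinh w+\tanh w$, that is, $dc/ds\le1-s/3$. Hence $c\le s-s^2/6$, and
\begin{equation}\label{eq:u}
u\ge1+s/6 .
\end{equation}
These facts extend to $\varepsilon=0$ by continuity, and prove the first assertion of the lemma. We also need the following three values, which are computed directly from the definitions.
\begin{center}
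\begin{tabular}{|c|c|c|c|}\hline
$s$ & $0.6$ & $0.75$ & $0.85$\\ \hline
$c$ & $0.5197\ldots$ & $0.6116\ldots$ & $0.6582\ldots$\\
$u$ & $>1.15$ & $>1.22$ & $>1.29$\\ \hline
\end{tabular}
\end{center}

\emph{The case $s\ge0.85$.} Let $H$ denote the left side of \eqref{eq:gauss}. Since $f_\varepsilon\ge s$, we have $H\le\frac12e^{-uE}$. By \eqref{eq:mills},
\[
\frac{H}{Q(\sqrt{2E})}\le e^{-0.29E}\sqrt{\pi E}\left(1+\frac1{2E}\right).
\]
The right side is decreasing for $E\ge5.6$, and is less than $0.91$ at $E=5.6$. From now on assume that $s\le0.85$.

\emph{An integral formula.} The angle $\Omega\ell$, taken modulo $2\pi$, has Fourier coefficients $e^{-|j|\ell/2}$. Its density is therefore the Poisson kernel with parameter $e^{-\ell/2}=\sqrt{\varepsilon/(1-\varepsilon)}$, which equals $\theta/(2\pi(1-\beta\cos\alpha))$. Let
\[
B(y)\dfn\frac1{2\pi}\int_{-\pi}^{\pi}e^{-y(1-\cos\alpha)}\,d\alpha .
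\]
Then
\[
H=\frac1{4\pi}\int_{-\pi}^{\pi}\frac{\theta\,e^{-E(1-\beta\cos\alpha)/c}}{1-\beta\cos\alpha}\,d\alpha
=\int_E^\infty\frac{\theta}{2c}\,e^{-ux}B(\beta x/c)\,dx .
\]
Since $Q(\sqrt{2E})=\int_E^\infty e^{-x}(4\pi x)^{-1/2}\,dx$, it suffices to show that
\[
F\dfn\sqrt{\pi x}\;\frac\theta c\,e^{-(u-1)x}B(\beta x/c)\le1\qquad\text{for all }x\ge5.6 .
\]

\emph{A bound on $B$.} Substitute $z=\sin^2(\alpha/2)$ and write $(1-z)^{-1/2}=1+z\kappa(z)$. This gives
\[
B(y)=\frac1\pi\int_0^1z^{-1/2}e^{-2yz}\,dz+\frac1\pi\int_0^1z^{1/2}\kappa(z)\,e^{-2yz}\,dz .
\]
The function $\kappa$ is increasing, and its mean on $[0,1]$ with weight $z^{1/2}$ is $\frac32(\pi-2)<2$. Since $e^{-2yz}$ is decreasing, Chebyshev's integral inequality lets us replace $\kappa$ by $2$. Extending both integrals to $(0,\infty)$, we obtain
\[
B(y)\le\frac1{\sqrt{2\pi y}}\left(1+\frac1{2y}\right).
\]

\emph{Comparing the integrands.} Let $\sigma\dfn s/(1-s)$. Then $\beta x/c=ux/\sigma$ and $\theta/c=u\sqrt{(2-s)/s}$. Using $1\le\sqrt u\le e^{(u-1)/2}$ and $x\ge5.6$, we get
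\begin{equation}\label{eq:F}
F\le\sqrt u\,e^{-(u-1)x}\sqrt{1+\frac\sigma2}\left(1+\frac\sigma{2ux}\right)
\le e^{-5.1(u-1)}\sqrt{1+\frac\sigma2}\left(1+\frac\sigma{11.2}\right).
\end{equation}
\begin{itemize}
\item If $s\le0.6$, then $\sigma\le2.5s$. By \eqref{eq:u} and \eqref{eq:F}, $\ln F\le-0.85s+0.34\sigma\le0$.
\item If $0.6\le s\le0.75$, then $u>1.15$ and $\sigma\le3$, so $F<0.94$.
\item If $0.75\le s\le0.85$, then $u>1.22$ and $\sigma\le17/3$, so $F<0.97$.
\end{itemize}
This completes the proof. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{S92} L.~J. Schulman, ``Communication on noisy channels: A coding theorem for computation,'' in \emph{Proc. FOCS}, 1992.
\bibitem{S96} L.~J. Schulman, ``Coding for interactive communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~6, 1996.
\bibitem{BKOS19} A.~Ben-Yishai, Y.-H. Kim, O.~Ordentlich, and O.~Shayevitz, ``The interactive capacity of the binary symmetric channel is at least 1/40 the Shannon capacity,'' in \emph{Proc. ISIT}, 2019, pp.~2868--2872.
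\bibitem{BKOS} A.~Ben-Yishai, Y.-H. Kim, O.~Ordentlich, and O.~Shayevitz, ``A lower bound on the essential interactive capacity of binary memoryless symmetric channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021. arXiv:1908.07367.
\bibitem{AM} M.~Aggarwal and M.~Mukherjee, ``Improved bounds on the interactive capacity via error pattern analysis,'' arXiv:2401.15355, 2024.
\bibitem{KR} G.~Kol and R.~Raz, ``Interactive channel capacity,'' in \emph{Proc. STOC}, 2013.
\bibitem{H} B.~Haeupler, ``Interactive channel capacity revisited,'' in \emph{Proc. FOCS}, 2014.
\bibitem{EKPS} K.~Efremenko, G.~Kol, D.~Paramonov, and R.~R. Saxena, ``The rate of interactive codes is bounded away from 1,'' in \emph{Proc. STOC}, 2023.
\bibitem{GMS} R.~Gelles, A.~Moitra, and A.~Sahai, ``Efficient coding for interactive communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~3, 2014.
\bibitem{Gal} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
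\bibitem{KN} E.~Kushilevitz and N.~Nisan, \emph{Communication Complexity}. Cambridge University Press, 1997.
\bibitem{RU} T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.
\bibitem{GLM} A.~Guill\'en i F\`abregas, I.~Land, and A.~Martinez, ``Extremes of error exponents,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~4, 2013.
\bibitem{New} I.~Newman, ``Private vs. common random bits in communication complexity,'' \emph{Inf. Process. Lett.}, vol.~39, no.~2, 1991.
\bibitem{MR} E.~E. Majani and H.~Rumsey, ``Two results on binary-input discrete memoryless channels,'' in \emph{Proc. ISIT}, 1991.
\bibitem{SF} N.~Shulman and M.~Feder, ``The uniform distribution as a universal prior,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~6, 2004.
\bibitem{vN} J.~von Neumann, ``Various techniques used in connection with random digits,'' \emph{Nat. Bur. Standards Appl. Math. Ser.}, vol.~12, 1951.
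\end{thebibliography}
\end{document}
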